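\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\ytableausetup{centertableaux,boxsize=1.3em}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\Bbbk}
\newcommand{\He}{H_n(0)}
\newcommand{\skc}{/\!\!/}
\newcommand{\ab}{{\alpha\skc\beta}}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\se}{\bS_{\alpha,E}}
\newcommand{\sse}{\bS_{\ab,E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
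\DeclareMathOperator{\SCT}{SCT}
\DeclareMathOperator{\id}{id}

\title[Self-extensions of 0-Hecke modules]{Self-extensions of 0-Hecke modules associated to quasisymmetric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"onig showed that the summands into which Tewari and van Willigenburg decomposed their 0-Hecke modules for quasisymmetric Schur functions have only scalar endomorphisms. We prove that these summands also have no self-extensions, that their second self-extension group is nonzero unless the shape is a row or a column, and that the homomorphisms between different summands form no cycles. The results on endomorphisms and first extensions hold over every commutative ring, and for every skew summand in which some entry has a fixed position.
\end{abstract}

\maketitle

\section{Introduction}

Schur functions record the irreducible representations of the symmetric groups. Gessel's algebra of quasisymmetric functions \cite{Ges} does the same for the 0-Hecke algebras $\He$: the quasisymmetric characteristic of \cite{DKLT} identifies it with the Grothendieck ring of their finite-dimensional modules. For $n\geq3$ the algebra $\He$ is not semisimple. To compare a family of its modules with the irreducible representations of a symmetric group, one therefore has to understand both homomorphisms and extensions.

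The quasisymmetric Schur functions $\mathcal S_\alpha$ of \cite{HLMW} and their skew versions \cite{BLW} are the characteristics of modules $\bS_\alpha$ and $\bS_\ab$ constructed by Tewari and van Willigenburg \cite{TW15}. These have a basis of standard composition tableaux, and they split into submodules $\se$ and $\sse$ indexed by classes $E$ of tableaux. K\"onig \cite[Theorem 4.11]{Kon} proved that $\End(\se)=\C\id$, so that $\se$ is indecomposable. He also observed that this can fail for skew shapes.

Choi, Kim, Nam and Oh carried K\"onig's argument over to the permuted composition tableaux of \cite{TW19} in \cite{CKNO1}, and they found projective covers in \cite{CKNO2}. The modules $\se$ were realized as weak Bruhat interval modules in \cite{JKLO}, and such modules were classified up to isomorphism in \cite{LYY}. The closest result on extensions concerns a different family. In \cite{CKNO3} the modules of the dual immaculate functions are shown to be \emph{rigid}, that is, to satisfy $\Ext^1(M,M)=0$. It is remarked there that the distribution of rigid indecomposable $\He$-modules is unknown.

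The purpose of this article is to extend K\"onig's theorem from endomorphisms to extensions, and from one module to the whole family. For every composition $\alpha$ of $n$, every class $E$ and every field $\K$ we show that
\[
\End(\se)=\K\id,\qquad \Ext^1(\se,\se)=0,
\]
and that $\Ext^2(\se,\se)\neq0$ unless $\alpha$ is $(n)$ or $(1^n)$ (Theorems \ref{thm:main} and \ref{thm:ext2}). So the range of vanishing is optimal for every nonprojective $\se$. We also show that the isomorphism classes of all $\se$ of size $n$ can be ordered so that homomorphisms go in one direction only (Corollary \ref{cor:directed}).

The two displayed equalities remain true over any commutative ring, for permuted composition tableaux, and for each skew module $\sse$ such that some entry lies in the same cell of all tableaux of $E$. Straight shapes always have such an entry, namely $n$. The hypothesis cannot be omitted. For skew partition shapes over $\C$ it is necessary for the first equality, and there is a skew module with scalar endomorphisms that is not rigid. We do not determine the endomorphism rings of the remaining skew modules, nor the dimensions of the homomorphism spaces between different $\se$.

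The paper is organized as follows. Section \ref{sec:background} recalls the modules and introduces a way to bound homomorphism spaces. Section \ref{sec:column} isolates two local properties of composition tableaux, on which the general arguments rest. Section \ref{sec:hom} deals with homomorphisms and Section \ref{sec:ext} with extensions.

\section{Background}\label{sec:background}

Let $\K$ be a field, $[a,b]=\{i\in\Z\mid a\le i\le b\}$ and $[n]=[1,n]$. The \emph{0-Hecke algebra} $H=\He$ is the $\K$-algebra generated by $\pi_1,\dots,\pi_{n-1}$ subject to
\[
\pi_i^2=\pi_i,\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad \pi_i\pi_j=\pi_j\pi_i\quad(|i-j|\ge2).
\]
It has a basis $\{\pi_\sigma\}$ indexed by the symmetric group \cite[Ch.~1]{Mat}. Unless indicated otherwise, $\Hom$, $\End$ and $\Ext$ are taken over $H$.

\subsection{Modules of standard composition tableaux}

We identify a composition $\alpha$ with the set of cells $(i,k)$ with $1\le k\le\alpha_i$, where row $1$ is on top. Suppose that a composition $\beta$ fits into $\alpha$ when their bottom rows are aligned. The remaining cells form the \emph{skew shape} $\ab$. It is \emph{straight} if $\beta$ is empty. Let $n$ be its number of cells.

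A \emph{standard composition tableau} of shape $\ab$ is a bijection $T\colon\ab\to[n]$ with the following properties, where we put $T=\infty$ on $\beta$.
\begin{enumerate}
\item[(T1)] Rows decrease from left to right.
\item[(T2)] The first column increases from top to bottom.
\item[(T3)] If $(i,k-1)\in\alpha$, $(j,k)\in\ab$, $i<j$ and $T(i,k-1)>T(j,k)$, then $(i,k)\in\alpha$ and $T(i,k)>T(j,k)$.
\end{enumerate}
The set of these tableaux is $\SCT(\ab)$. A cell \emph{attacks} the other cells of its column and the cells of the next column that lie in strictly lower rows. By \cite[Theorem 9.8]{TW15}, the span $\bS_\ab$ of $\SCT(\ab)$ is an $H$-module via
\[
\pi_iT=\begin{cases}
T&\text{if $i+1$ is strictly left of $i$,}\\
0&\text{if the cell of $i$ attacks the cell of $i+1$,}\\
s_iT&\text{otherwise,}
\end{cases}
\]
where $s_i$ exchanges the entries $i$ and $i+1$. Two tableaux belong to the same \emph{class} if in each column their entries have the same relative order. Each class $E$ spans a submodule $\sse$, and $\bS_\ab$ is the direct sum of these submodules.

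\subsection{Modules of labeled posets}

A \emph{labeled poset} is a poset $(P,\prec)$ with $n$ elements together with a map $c\colon P\to\Z$ whose fibers are chains. We write $x\lessdot y$ for covers. A \emph{word} of $P$ is a linear extension $w=w_1\cdots w_n$. Two adjacent letters of a word are comparable if and only if they form a cover. A factor $w_{[a,b]}=w_a\cdots w_b$ is a word of a convex subposet.

A position $i$ is an \emph{ascent} of $w$ if $c(w_i)<c(w_{i+1})$. It is \emph{free} if it is not an ascent and $w_i,w_{i+1}$ are incomparable. Exchanging the two letters at a free position is called a \emph{move}, and the result is denoted by $s_iw$. Let $M(P)$ be the span of the words of $P$, with
\[
\pi_iw=\begin{cases}w&\text{if $i$ is an ascent,}\\ s_iw&\text{if $i$ is free,}\\0&\text{otherwise.}\end{cases}
\]
Up to conventions these are the poset modules of \cite{DHT}; see also \cite{KLO1}. To see that $M(P)$ is a module, refine $c$ to an injective labeling that reverses each fiber. This changes no ascents. For an antichain the $\pi_i$ are the sorting operators and give the regular module. In general, the orderings of $P$ that respect all relations $x\prec y$ with $c(x)<c(y)$ span a submodule of the regular module. Those among them that are not words of $P$ span a further submodule, and $M(P)$ is the quotient.

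The \emph{dual} $P^*$ has the opposite order and the labeling $-c$. Reversal is a bijection from the words of $P$ to those of $P^*$ that respects ascents and moves.

\begin{lem}\label{lem:generator}
Suppose that a word $g$ lists each incomparable pair with decreasing labels. Then every word is obtained from $g$ by moves. In particular, $g$ generates $M(P)$.
\end{lem}

\begin{proof}
A word $w\ne g$ has two adjacent letters that appear in the opposite order in $g$. They are incomparable and form an ascent of $w$. Exchange them and use induction on the number of pairs that $w$ and $g$ order differently.
\end{proof}

\begin{defi}
Let $g$ and $v$ be words of the same length, possibly of different labeled posets. We say that $g$ \emph{dominates} $v$ if the following holds. Whenever moves at positions $i_1,\dots,i_r$ ($r\ge0$) can be made successively in $v$, they can also be made in $g$, and every ascent of the word obtained from $g$ is an ascent of the word obtained from $v$.
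\end{defi}

If $g$ dominates $v$, then $g_{[a,b]}$ dominates $v_{[a,b]}$. The \emph{height} of a word $w$ is the number of pairs $i<j$ with $c(w_i)<c(w_j)$. A move increases it by one. The next lemma is a general form of the maximal term argument in the proof of \cite[Theorem 4.11]{Kon}.

\begin{lem}\label{lem:leading}
Let $f\colon M(Q)\to M(P)$ be a homomorphism and $g$ a word of $Q$. Then $g$ dominates every word of maximal height in the support of $f(g)$. Consequently, if $g$ generates $M(Q)$, then
\[
\dim\Hom(M(Q),M(P))\le\#\{\text{words of $P$ dominated by $g$}\}.
\]
\end{lem}

\begin{proof}
Let $v$ have maximal height in the support of $f(g)$. The image of $\pi_i$ is spanned by the words with an ascent at $i$. If $i$ is an ascent of $g$, then $f(g)=\pi_if(g)$, so $i$ is an ascent of $v$.

Now let $i$ be free in $v$. The only words that $\pi_i$ maps to $s_iv$ are $v$ and $s_iv$, and the latter does not occur in $f(g)$. Hence $s_iv$ occurs in $f(\pi_ig)$, and it has maximal height there. Thus $\pi_ig$ is neither $0$ nor $g$, so $i$ is free in $g$. We can repeat the argument with $s_ig$ and $s_iv$. This proves the first assertion.

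If $g$ is a generator, it follows that $f$ is determined by the coefficients in $f(g)$ of the words dominated by $g$.
\end{proof}

\section{Column posets and composition tableaux}\label{sec:column}

\begin{defi}
A \emph{column poset} is a labeled poset in which $|c(y)-c(x)|\le1$ for all covers $x\lessdot y$. The cover is \emph{right}, \emph{vertical} or \emph{left} if $c(y)-c(x)$ is $1$, $0$ or $-1$, respectively. A column poset is \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item[(A1)] There are no $x,y,z$ such that $x\lessdot y$ is vertical and $x\lessdot z$ is left.
\item[(A2)] If $p\lessdot z$ is left and $z\lessdot z'$ and $p\lessdot x$ are right, then $x\prec z'$.
\end{enumerate}
\end{defi}

Convex subposets of admissible column posets are admissible. The dual of a column poset is a column poset, and each cover keeps its type.

\begin{prop}\label{prop:poset}
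For each class $E$ in $\SCT(\ab)$ there is a column poset $P_E$ on the cells of $\ab$, labeled by column number, with the following properties.
\begin{enumerate}
\item The map $T\mapsto T^{-1}(n)\cdots T^{-1}(1)$ is a bijection from $E$ to the words of $P_E$. It identifies $\sse$ with the twist of $M(P_E)$ by the automorphism $\pi_i\mapsto\pi_{n-i}$.
\item Both $P_E$ and $P_E^*$ are admissible.
\item If the shape is straight, then $P_E$ has a least element.
\end{enumerate}
\end{prop}

\begin{proof}
Call two distinct cells of $\ab$ \emph{linked} if they are in the same column or have the form $(i,k-1)$ and $(j,k)$ with $i\le j$. For $(i,k-1)\in\alpha$, $(j,k)\in\ab$ and $i<j$, conditions (T1) and (T3) give
\begin{equation}\label{eq:triple}
T(i,k-1)>T(j,k)\iff (i,k)\in\alpha\text{ and }T(i,k)>T(j,k).
\end{equation}
Hence the relative order of the entries of two linked cells is the same for all $T\in E$. Let $P_E$ be generated by the relations $x\prec y$, where $x,y$ are linked and $T(x)>T(y)$. Every cover is a linked pair, so $P_E$ is a column poset.

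Conditions (T1)--(T3) and the definition of a class compare only entries of linked cells, apart from comparisons with $\infty$. So the words of $P_E$ correspond exactly to the tableaux in $E$. Suppose that $i+1$ is not strictly left of $i$ in $T$. Their cells are adjacent letters of the word. They are comparable if and only if they are linked, and by (T1) this holds if and only if the cell of $i$ attacks that of $i+1$. This proves (1). For a straight shape, the bottom cell of the first column is the least element by (T1) and (T2), which is (3).

For (2) we first locate the covers $x\lessdot y$.
\begin{itemize}
\item If the cover is right, then $x$ and $y$ are in the same row. Otherwise \eqref{eq:triple} puts the right neighbor of $x$ strictly between them in $P_E$.
\item If it is left, then $y$ is in a strictly higher row than $x$, because the cells are linked and (T1) holds.
\item If it is vertical and not in the first column, then $y$ is below $x$. Otherwise \eqref{eq:triple} puts the left neighbor of $y$ strictly between them in $P_E$.
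\item If it is vertical and in the first column, then $y$ is directly above $x$ by (T2).
\end{itemize}
Two distinct upper covers of an element are incomparable and hence not linked. The same holds for lower covers.

Let $x\lessdot y$ be vertical and $x\lessdot z$ left. Then $x$ is not in the first column, so $z$ is higher than $y$ and the two are linked. This is impossible, which proves (A1). In the situation of (A2), the cell $z'$ is in the column of $p$ and is higher than $x$. So $z'$ and $x$ are linked. Since $p\prec z'\prec x$ would contradict $p\lessdot x$, we have $x\prec z'$.

We turn to $P_E^*$. Let $x\lessdot y$ be vertical and $z\lessdot y$ left. Then $y$ is strictly higher than $z$, and $x$ is above $y$ or directly below $y$. So $x$ and $z$ are linked, which is impossible. Finally, let $z\lessdot p$ be left and let $z'\lessdot z$ and $x\lessdot p$ be right. Then $z'$ is in the column of $p$ and is lower than $x$. So $x$ and $z'$ are linked. Since $x\prec z'\prec p$ would contradict $x\lessdot p$, we have $z'\prec x$.
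\end{proof}

Twisting by an automorphism preserves $\Hom$ and $\Ext$, so we may work with $M(P_E)$ in place of $\sse$.

\begin{rem}\label{rem:permuted}
Permuted composition tableaux \cite{TW19} are obtained for straight shapes by replacing (T2) with an arbitrary prescribed relative order of the first column. The action and the classes are defined as before. The proof above uses (T2) only for $P_E^*$ and to name the least element. So the module of a permuted class also comes from an admissible column poset with a least element.
\end{rem}

The \emph{source} of a column poset is the word $u$ obtained by repeatedly choosing, among the minimal remaining elements, the one with the largest label. For $P_E$ it corresponds to the source tableau of \cite{TW15}.

\begin{lem}\label{lem:source}
Let $u$ be the source of a column poset $P$.
\begin{enumerate}
\item If $i<j$ and $c(u_i)\le c(u_j)$, then $u_i\prec u_j$.
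\item The right covers of $P$ are exactly the pairs $(u_i,u_{i+1})$, where $i$ is an ascent of $u$.
\item If a word $v$ first differs from $u$ at position $y$, then $c(v_y)<c(u_y)$, and $y-1$ is not an ascent of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $z\preceq u_j$ minimal in the filter $\{u_i,\dots,u_n\}$. Then $c(z)\le c(u_i)\le c(u_j)$. A saturated chain from $z$ to $u_j$ stays in this filter and contains an element with label $c(u_i)$. That element is $\succeq u_i$.

(2) By (1), each ascent of $u$ is a cover, and hence a right cover. In particular $c(u_{i+1})\le c(u_i)+1$ for all $i$. Conversely, let $u_i\lessdot u_j$ be right. By (1), no letter strictly between them in $u$ has label $c(u_i)$ or $c(u_j)$. If $j>i+1$, it follows that $c(u_{i+1})<c(u_i)$. But then the labels cannot climb to $c(u_j)$ without passing through $c(u_i)$. So $j=i+1$.

(3) The inequality holds by the choice of $u_y$. For $y>1$ it gives $c(v_y)\le c(u_y)-1\le c(u_{y-1})=c(v_{y-1})$.
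\end{proof}

By (1), the source is the unique word that lists each incomparable pair with decreasing labels. Therefore it generates $M(P)$, it restricts to the source of each convex subposet, and its reverse is the source of $P^*$.

From now on we identify $P$ with $[n]$ so that $u=12\cdots n$. The symbol $<$ refers to the order of the integers and $\prec$ to that of $P$. A \emph{run} is a maximal factor of $u$ with increasing labels, and its first letter is a \emph{leader}. If $P$ has a least element and $y>1$ is a leader, let $b(y)$ be the largest integer $x$ with $x\prec y$. Then $b(y)\lessdot y$. By Lemma \ref{lem:source}, this cover is vertical or left, and
\begin{equation}\label{eq:between}
c(j)>c(y)\qquad\text{for } b(y)<j<y.
\end{equation}

\begin{exa}\label{exa:running}
Let $E$ be the class of the tableau
\[
\ytableaushort{1,6543,872}\,,
\]
which is the running example of \cite{Kon}. This tableau corresponds to the source, and the labels of $1,\dots,8$ are $1,2,1,2,3,4,3,1$. The runs are $12$, $3456$, $7$ and $8$. Apart from the right covers inside the runs there are the left covers $2\lessdot3$ and $4\lessdot8$ and the vertical cover $5\lessdot7$. Thus $b(3)=2$, $b(7)=5$ and $b(8)=4$.
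\end{exa}

\begin{lem}\label{lem:pass}
Let $P$ be admissible with a least element, and let $y>1$ be a leader. Suppose that a word contains the factor $b(y),b(y)+1,\dots,y-1,z$, where $c(z)<c(y)$. Then $z$ can be carried to the front of this factor by moves.
\end{lem}

\begin{proof}
Each $j\in[b(y),y-1]$ has $c(j)\ge c(y)>c(z)$. So $z$ can be stopped at $j$ only if $j\lessdot z$, and this forces $c(j)=c(y)=c(z)+1$. By \eqref{eq:between} we then have $j=b(y)$. Now $j\lessdot y$ is vertical and $j\lessdot z$ is left, contrary to (A1).
\end{proof}

\section{Homomorphisms between the modules \texorpdfstring{$\se$}{S}}\label{sec:hom}

Let $w$ be a word and $2\le j\le n$. Put $m_j(w)=-1$ if $j-1$ is an ascent of $w$. Otherwise let $m_j(w)$ be the largest number of places by which $w_j$ can be carried to the left by successive moves at $j-1,j-2,\dots$. Write $m(w)=(m_2(w),\dots,m_n(w))$. The number $m_j(w)$ depends only on $w_{[1,j]}$, and
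\begin{equation}\label{eq:mobility}
g\text{ dominates }v\quad\Longrightarrow\quad m_j(v)\le m_j(g)\text{ for all }j.
\end{equation}
The following lemma contains the combinatorial core of \cite[Section 4]{Kon}.

\begin{lem}\label{lem:first}
Let $P$ be admissible with a least element, and let $v$ be a word of $P$.
\begin{enumerate}
\item If $v$ first differs from $u$ at position $y$, then $m_y(v)>m_y(u)$.
\item If $u_{[1,j]}$ dominates $v_{[1,j]}$, then $v_{[1,j]}=u_{[1,j]}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $y>1$, since every word begins with the least element. By Lemma \ref{lem:source}(3), $c(v_y)<c(y)$ and $m_y(v)\ge0$. If $y$ is not a leader, then $m_y(u)=-1$. If $y$ is a leader, then $v_y$ can be carried past $b(y)$ by Lemma \ref{lem:pass}, whereas $y$ cannot. This proves (1), and (2) follows from \eqref{eq:mobility}.
\end{proof}

Let $\mu(P)$ be the sequence $m(u)$ followed by $\dim M(P)$. We compare sequences lexicographically.

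\begin{thm}\label{thm:directed}
Let $P$ and $P'$ be admissible column posets with $n$ elements, each having a least element. Then $\End(M(P))=\K\id$. If there is a nonzero homomorphism $M(P)\to M(P')$ that is not an isomorphism, then $\mu(P')<\mu(P)$.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:leading} and \ref{lem:first}(2). Let $u$ and $u'$ be the two sources and let $f\colon M(P)\to M(P')$ be nonzero. Choose a word $v$ of maximal height in the support of $f(u)$. Lemma \ref{lem:first}(1), Lemma \ref{lem:leading} and \eqref{eq:mobility} give
\[
m(u')\le m(v)\le m(u),
\]
and the first inequality is strict unless $v=u'$. If $m(u')<m(u)$, we are done. Otherwise $v=u'$. All other words of $P'$ have greater height, so $f(u)$ is a nonzero multiple of $u'$ and $f$ is surjective. Then either $f$ is an isomorphism or $\dim M(P')<\dim M(P)$.
\end{proof}

\begin{cor}\label{cor:directed}
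Let $\alpha$ range over the compositions of $n$ and $E$ over the classes in $\SCT(\alpha)$. Representatives $M_1,\dots,M_r$ of the isomorphism classes of the modules $\se$ can be numbered so that
\[
\End(M_i)=\K\id\qquad\text{and}\qquad\Hom(M_i,M_j)=0\quad\text{for }i<j.
\]
In particular, two of these modules with nonzero homomorphisms in both directions are isomorphic. The same holds if the modules of permuted classes are included.
\end{cor}

\begin{proof}
Use Proposition \ref{prop:poset} and Remark \ref{rem:permuted}, and number the representatives by weakly increasing $\mu$.
\end{proof}

\section{The self-extensions of \texorpdfstring{$\se$}{S}}\label{sec:ext}

Throughout this section, $P=[n]$ is a column poset and $k$ is an element comparable with all others. Put $P^-=[1,k]$ and $P^+=[k,n]$. Every word of $P$ has the letter $k$ at position $k$, and every cover lies in $P^-$ or in $P^+$. Let $M=M(P)$, let $I$ be the set of ascents of $u$, and let $W$ be the set of words of $P$ that have an ascent at every $i\in I$.

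We shall write $M$ as a quotient of a projective module whose homomorphisms to $M$ are counted by $W$. Then we filter the kernel and show that it has at most $|W|-1$ independent homomorphisms to $M$. The projective module is built from the runs; the corresponding horizontal strips of the source tableau also underlie \cite{Kon,CKNO2}.

Choose an injective labeling $\rho$ of $[n]$ that increases along each run and gives later runs smaller labels than earlier ones. Consider two adjacent letters $i,j$, in this order, in a word of a convex subposet of $P$. If they are incomparable, they are in different runs, and Lemma \ref{lem:source}(1) shows that both $c(i)<c(j)$ and $\rho(i)<\rho(j)$ are equivalent to $i>j$. If $i\lessdot j$, then by Lemma \ref{lem:source}(2) both inequalities say that $i$ and $j$ are in the same run. Therefore
\begin{equation}\label{eq:relabel}
\text{$c$ and $\rho$ define the same ascents and moves on convex subposets of $P$.}
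\end{equation}

List the vertical and left covers as $x_1\lessdot y_1,\dots,x_N\lessdot y_N$. We begin with those in $P^+$, ordered by increasing $y$ and, for equal $y$, by decreasing $x$. They are followed by those in $P^-$, ordered by the same rule applied to $(P^-)^*$. Note that every other cover with both ends in $[x_t,y_t]$ is right or comes before $x_t\lessdot y_t$ in the list.

Let $P_t$ be the order on $[n]$ generated by the right covers and the first $t$ covers in the list. The elements $x_t$ and $y_t$ are incomparable in $P_{t-1}$. Let $Q_t$ be generated by $P_{t-1}$ and the reversed relation $y_t\prec x_t$. We label all $P_t$ and $Q_t$ by $\rho$. By \eqref{eq:relabel}, $M(P_N)=M$.

Fix $t$, write $(x,y)=(x_t,y_t)$, and put
\[
A=\{j\in[x+1,y-1]\mid j\prec y\},\qquad B=\{j\in[x+1,y-1]\mid x\prec j\},
\]
where $\prec$ is the order of $P$. These sets are disjoint because $x\lessdot y$. Since $c(x)\le c(y)+1$, each $j$ satisfies $c(j)\le c(y)$ or $c(j)\ge c(x)$. So $A\cup B=[x+1,y-1]$ by Lemma \ref{lem:source}(1). Writing the elements of $A$ and $B$ in increasing order, we define
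\[
g_t=1\cdots(x-1)\;A\;y\;x\;B\;(y+1)\cdots n .
\]

\begin{lem}\label{lem:filtration}
With this notation the following hold.
\begin{enumerate}
\item $M(P_0)$ is projective, and $\Hom(M(P_0),M)\cong\K W$ by evaluation at $u$.
\item There are exact sequences $0\to M(Q_t)\to M(P_{t-1})\to M(P_t)\to0$.
\item In $Q_t$ we have $A\prec y\prec x\prec B$, and $g_t$ is a word of $Q_t$ that generates $M(Q_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Realize $H$ as the module of the antichain labeled by $\rho$, with the decreasing word $d$ corresponding to $1$. Let $\varepsilon=\pi_\sigma$, where $\sigma$ is the longest element of the parabolic subgroup given by $I$. It is an idempotent, and $\varepsilon d=u$. The words of $P_0$ span a submodule, which is generated by $u$ by Lemma \ref{lem:generator}. So $M(P_0)\cong H\varepsilon$. Finally, $\varepsilon M$ is the common fixed space of the $\pi_i$ with $i\in I$, and this is $\K W$.

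(2) The letter $y$ is in a later run than $x$, so $\rho(y)<\rho(x)$. Hence the words of $P_{t-1}$ with $y$ before $x$ span a submodule. The definition of the action identifies it with $M(Q_t)$ and the quotient with $M(P_t)$.

(3) A saturated chain of $P$ from an element of $A$ to $y$, or from $x$ to an element of $B$, uses only covers that are present in $P_{t-1}$. This gives the stated relations. No element of $\{x\}\cup B$ is below an element of $A\cup\{y\}$ in $P_{t-1}$, since $x$ and $y$ are incomparable there. So $g_t$ is a word of $Q_t$. The pairs that $g_t$ and $u$ order differently are comparable in $Q_t$. Hence each incomparable pair of $Q_t$ appears in $g_t$ as it does in $u$, and so with decreasing labels $\rho$. Apply Lemma \ref{lem:generator}.
\end{proof}

\begin{exa}
In Example \ref{exa:running}, with $k=1$, we have $I=\{1,3,4,5\}$ and
\[
g_1=13245678,\qquad g_2=12347568,\qquad g_3=12384567.
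\]
The set $W$ consists of $u$ and $12345687$. The next lemma shows that the only word that any $g_t$ can dominate is $12348567$, and that this can happen only for $t=2$.
\end{exa}

\begin{lem}\label{lem:key}
Let $P$ be admissible and $k=1$. Suppose that $g_t$ dominates a word $v$ of $P$, and write $(x,y)=(x_t,y_t)$. Then $y$ is a leader, $x=b(y)>1$, and there is a $z>y$ such that
\[
v=1\cdots(x-1)\;z\;x\cdots(y-1)\;v_{y+1}\cdots v_n.
\]
Moreover, $\hat v=1\cdots(y-1)\;z\;v_{y+1}\cdots v_n$ belongs to $W$.
\end{lem}

\begin{proof}
Write $g=g_t$ and $e=x+|A|$, so that $g_e=y$ and $g_{e+1}=x$. Order symbols refer to $P$ unless $Q_t$ is mentioned.

The order that $Q_t$ induces on a factor of $g$ is generated by the defining relations between the letters of that factor. All covers of $P$ inside $[y-1]$ are defining relations of $Q_t$. Moreover, $[x-1]\cup A$ and $\{x\}\cup B$ are convex in $P$. By \eqref{eq:relabel}, we may therefore treat the factors $1\cdots(x-1)A$ and $xB$ of $g$ as words of subposets of $P$. In particular, Lemma \ref{lem:first}(2) gives $v_j=j$ for $j<x$.

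Let $U$ be the filter of elements $\succeq x$. It is admissible with least element $x$. Call its elements \emph{high} and the other elements of $[x,n]$ \emph{low}. The elements of $A$ are low, and those of $B\cup\{y\}$ are high. We need three facts.
\begin{enumerate}
\item[(a)] \emph{A low element has label less than $c(x)$. If it is not in $A$, then it is greater than $y$ and has label less than $c(y)$.} This follows from Lemma \ref{lem:source}(1).
\item[(b)] \emph{If a high letter $h$ directly precedes a low letter $l$ in a word, then this position is free.} The letters are incomparable, since $h\prec l$ would make $l$ high. Suppose that $c(h)\le c(l)$. As $c(l)<c(x)$, a saturated chain from $x$ to $h$ contains an element $h'$ with label $c(l)$. It is high and comparable with $l$. So $l\prec h'\preceq h$, a contradiction.
\item[(c)] \emph{A high element $h\notin\{x\}\cup B$ is above every element of $A$.} By Lemma \ref{lem:source}(1), the labels on $B$ exceed $c(y)$, so they are at least $c(x)$. Let $h'$ be the first element outside $\{x\}\cup B$ on a saturated chain from $x$ to $h$. Then $h'\ge y$ and $c(h')\ge c(x)-1$. By (a) and Lemma \ref{lem:source}(1), $h'$ is above every element of $A$.
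\end{enumerate}

\textbf{Step 1} \emph{We have $v_e\ne x$.} Let $x,\dots,x+r-1$ be the part of the run of $x$ that begins at $x$. It is an initial segment of $xB$. Since $\rho(y)<\rho(x)$, the positions $e,\dots,e+r-1$ are ascents of $g$, and hence of $v$. Suppose that $v_e=x$. Then $v_e,\dots,v_{e+r}$ are high by (a), and they are the first $r+1$ letters of the restriction of $v$ to $U$. By Lemma \ref{lem:source}(3) they are also the first letters of the source of $U$. By Lemma \ref{lem:source}(2), consecutive ones form right covers, so all of them lie in the run of $x$. This contradicts the definition of $r$.

\textbf{Step 2} \emph{The letters $v_x,\dots,v_e$ are low.} The factor $v_{[x,y]}$ has $|A|+|B|+2$ letters. Let $\ell$ be the number of low ones. By (b), moves inside this factor bring all its low letters in front of its high letters. Call the resulting word $v'$. The same moves can be made in $g$. In $Q_t$, both $y$ and $x$ are comparable with all letters of $g_{[x,y]}$. So these moves never touch the letters at positions $e$ and $e+1$. Hence
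\begin{equation}\label{eq:sorted}
\{v'_x,\dots,v'_{e-1}\}=\{v_x,\dots,v_{e-1}\},\qquad v'_e=v_e,\qquad v'_{e+1}=v_{e+1}.
\end{equation}
Suppose that $\ell\le|A|$. Then $v_{[x,y]}$ contains a high letter outside $\{x\}\cup B$. By (c) it contains all of $A$, so $\ell=|A|$. Thus $v'_e$ is the first high letter of $v'$, which is $x$. This contradicts Step 1. So $\ell>|A|$, and the claim follows from \eqref{eq:sorted}.

\textbf{Step 3} \emph{The set $A$ is empty.} Since there are low elements, $x>1$. The ideal $P\setminus U$ is admissible with least element $1$, and its source begins with $1\cdots(x-1)A$. By Step 2, $v_{[1,e-1]}$ is an initial segment of a word of this ideal. So Lemma \ref{lem:first}(2) gives $v_{[1,e-1]}=1\cdots(x-1)A$. The letter $z=v_e$ is low and not in $A$. By (a), $z>y$ and $c(z)<c(y)$.

Suppose that $A\ne\emptyset$, and let $a$ be its largest integer. Then $a=g_{e-1}=v_{e-1}$ and $a\lessdot y$. This cover is right or vertical, since $c(a)\le c(x)-1\le c(y)$. If it is right, then $e-1$ is an ascent of $g$ but not of $v$, because $c(z)\le c(a)$. If it is vertical, then $c(z)<c(a)$, and (A1) excludes $a\lessdot z$. So $e-1$ is free in $v$, but it is not free in $g$. Both cases contradict domination.

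Thus $A=\emptyset$ and $e=x$. So $x$ is the largest integer with $x\prec y$. As $x\lessdot y$ is not a right cover, $y$ is a leader and $x=b(y)$.

\textbf{Step 4} \emph{We have $\ell=1$.} Otherwise $z'=v_{x+1}$ is low by \eqref{eq:sorted}. Since position $x$ is an ascent of $g$, we get $c(z)<c(z')<c(x)$.

First let $x$ be a leader. By Lemma \ref{lem:pass}, we can carry $z$ and then $z'$ past $b(x)$ in $v$. The same moves would carry $y$ and then $x$ past $b(x)$ in $g$. This is impossible, since $b(x)\prec x$ holds in $Q_t$.

Now suppose that $x$ is not a leader. Then $p=x-1\lessdot x$ is right and $c(z)<c(z')\le c(p)$. If position $x-1$ were free in $v$, the move there would turn the factor $p\,z\,z'$ of $v$ into $z\,p\,z'$ and the factor $p\,y\,x$ of $g$ into $y\,p\,x$. Here $p\,x$ is an ascent and $p\,z'$ is not, contrary to domination. Hence $p\lessdot z$ is a left cover, and so $c(z')=c(p)$ and $p\prec z'$. By (A1), $p\prec z'$ is not a cover. The only letter between $p$ and $z'$ in $v$ is $z$, so $z\lessdot z'$, and this cover is right. Now (A2) gives $x\prec z'$, although $z'$ is low.

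\textbf{Step 5} \emph{Conclusion.} By Step 4, $v_{[x+1,y]}$ is an initial segment of a word of $U$. It is dominated by $g_{[x+1,y]}=x\cdots(y-1)$, which is an initial segment of the source of $U$. By Lemma \ref{lem:first}(2) the two are equal. So $v$ has the stated form. Since $z>y$, the letter $z$ is not below any of $x,\dots,y-1$, and hence $\hat v$ is a word of $P$.

Let $i\in I$. We have $i\ne y-1$ because $y$ is a leader. If $i<y-1$, then $i$ is clearly an ascent of $\hat v$. If $i>y$, then $i$ is an ascent of $g$, hence of $v$ and of $\hat v$. It remains to treat $i=y$. Suppose that $c(v_{y+1})\le c(z)$. By Lemma \ref{lem:pass} we can carry $v_{y+1}$ past $x$ in $v$, so that it follows $z$ without forming an ascent. In $g$ the same moves bring $y+1$ directly behind $y$, where it forms an ascent. This contradiction shows that $\hat v\in W$.
\end{proof}

\begin{thm}\label{thm:poset}
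Let $P$ be a column poset with an element $k$ that is comparable with all others. If $P^+$ and $(P^-)^*$ are admissible, then
\[
\End(M(P))=\K\id\qquad\text{and}\qquad\Ext^1(M(P),M(P))=0.
\]
\end{thm}

\begin{proof}
If $u$ dominates $v$, then Lemma \ref{lem:first}(2), applied to $P^+$ and to $(P^-)^*$, shows that $v=u$. So $\End(M)=\K\id$ by Lemma \ref{lem:leading}.

Let $D$ be the set of pairs $(t,v)$ such that $g_t$ dominates the word $v$ of $P$. We construct an injection $(t,v)\mapsto\tilde v$ from $D$ to $W\setminus\{u\}$.

Suppose first that $x_t\lessdot y_t$ lies in $P^+$. The factor of $g_t$ in the positions $[k,n]$, with its induced order and labels, is the word that our construction attaches to this cover of $P^+$. So Lemma \ref{lem:key} applies to $v_{[k,n]}$. Let $\tilde v$ be obtained from $v$ by replacing this factor with the word provided by the lemma. Then $\tilde v$ has an ascent at each $i\in I$ with $i\geq k$. The lemma also gives $x_t>k$, so $g_t$ begins with $1\cdots k$. Hence each $i\in I$ with $i<k$ is an ascent of $g_t$, of $v$ and of $\tilde v$. Thus $\tilde v\in W$. The first position in $[k,n]$ at which $\tilde v$ differs from $u$ is $y_t$, and $x_t=b(y_t)$ in $P^+$. So $\tilde v$ determines $t$ and $v$ among the pairs of this kind.

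Now suppose that $x_t\lessdot y_t$ lies in $P^-$. Passing to the dual reverses $u$, the runs and the word $g_t$, and it replaces $\rho$ by $-\rho$. So the same argument, applied to $(P^-)^*$, changes $v_{[1,k]}$ and produces a word $\tilde v\in W\setminus\{u\}$. Again it determines $t$ and $v$ among the pairs of this kind. In this case $y_t<k$, so $g_t$ ends with $k\cdots n$. All covers of $P^+$ are relations of $Q_t$, and Lemma \ref{lem:first}(2) yields
\[
\tilde v_{[k,n]}=v_{[k,n]}=u_{[k,n]}.
\]
This distinguishes the second kind of pair from the first. We conclude that $|D|\le|W|-1$.

Let $K$ be the kernel of $M(P_0)\to M$. By Lemma \ref{lem:filtration} it has a filtration with quotients $M(Q_1),\dots,M(Q_N)$. Left exactness of $\Hom$ and Lemma \ref{lem:leading} give
\[
\dim\Hom(K,M)\le\sum_t\dim\Hom(M(Q_t),M)\le|D|\le|W|-1.
\]
Since $M(P_0)$ is projective, the sequence
\[
0\to\End(M)\to\Hom(M(P_0),M)\to\Hom(K,M)\to\Ext^1(M,M)\to0
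\]
is exact. Its first two terms have dimensions $1$ and $|W|$. Therefore $\Ext^1(M,M)=0$.
\end{proof}

We can now prove the main result. The algebra $\He$ and the modules $\sse$ are defined over any commutative ring by the same formulas.

\begin{thm}\label{thm:main}
Let $E$ be a class in $\SCT(\ab)$ such that some entry occupies the same cell in all tableaux of $E$. Then, over every commutative ring $R$,
\[
\End(\sse)=R\id\qquad\text{and}\qquad\Ext^1(\sse,\sse)=0.
\]
In particular, this holds for every straight module $\se$. It also holds for the module of every class of permuted composition tableaux.
\end{thm}

\begin{proof}
An element that has the same position in all words of a poset is comparable with all other elements. For fields, the theorem thus follows from Proposition \ref{prop:poset}, Remark \ref{rem:permuted} and Theorem \ref{thm:poset}.

In general, let $M_\Z$ be the module over $\Z$. Choose a resolution $F_\bullet$ of it by finitely generated free modules of the integral 0-Hecke algebra, and put $C=\Hom(F_\bullet,M_\Z)$. The resolution splits over $\Z$, so $C\otimes R$ computes the self-extension groups over $R$. As a complex of finitely generated free abelian groups, $C$ is a direct sum of copies of $\Z$ and of two-term complexes $\Z\xrightarrow{d}\Z$ with $d\ge1$. By the result for all prime fields, every summand that involves degree $1$ is a two-term complex with $d=1$. Hence $H^1(C\otimes R)=0$ and $H^0(C\otimes R)=H^0(C)\otimes R$. Finally, $H^0(C)=\Z\id$ by the result for $\mathbb Q$.
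\end{proof}

Consequently, a module with a finite filtration whose quotients are all isomorphic to $\se$ is a direct sum of copies of $\se$. Over an algebraically closed field, Voigt's lemma (see \cite{Gab}) states that a module without self-extensions has an open orbit in the variety of modules of its dimension. So the closure of the orbit of each $\se$ is an irreducible component of that variety.

The vanishing does not continue in degree two.

\begin{thm}\label{thm:ext2}
Let $\alpha$ be a composition of $n$ and $E$ a class in $\SCT(\alpha)$. Over any field, $\Ext^2(\se,\se)=0$ if and only if $\alpha$ is $(n)$ or $(1^n)$. In these two cases $\se$ is projective.
\end{thm}

\begin{proof}
For $\alpha=(n)$ and $\alpha=(1^n)$ we obtain the one-dimensional modules on which all $\pi_i$ act as $1$ or all act as $0$. They are generated by the idempotents attached to the longest permutation and the generators $\pi_i$ or $1-\pi_i$, respectively. So they are projective.

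Conversely, let $M=M(P_E)$ and assume that $\Ext^2(M,M)=0$. We first lift $M$ by the usual obstruction argument. Let $\widetilde H$ be the Hecke algebra over $\K[q]/(q^2)$, with generators $\tau_i$ subject to the braid relations and $(\tau_i-1)(\tau_i+q)=0$. It is free over $\K[q]/(q^2)$ and $\widetilde H/q\widetilde H=H$ \cite[Ch.~1]{Mat}. Write $M=F/L$ with $F$ a free $\widetilde H$-module. Then $qF\subseteq L$, and
\[
0\to qF/qL\to L/qL\to L/qF\to0
\]
is an exact sequence of $H$-modules. Its first term is isomorphic to $M$, and its last term is the kernel of $F/qF\to M$. By our assumption it splits. Let $L'/qL$ be a complement of $qF/qL$ and put $\widetilde M=F/L'$. Then $\widetilde M/q\widetilde M=M$, and the kernel of $q$ on $\widetilde M$ is $q\widetilde M$.

Suppose that $\pi_i$ acts on $M$ as a scalar, which must be $1$ or $0$. Then one factor of the quadratic relation of $\tau_i$ is invertible on $\widetilde M$. So $\tau_i$ acts as $1$ or as $-q$, respectively. Let $j=i\pm1$ lie in $[n-1]$. In the first case the braid relation gives $\tau_j=\tau_j^2$, that is, $q(1-\tau_j)=0$ on $\widetilde M$. In the second case it gives $q\tau_j^2=0$. In both cases $\pi_j$ acts on $M$ as the same scalar as $\pi_i$.

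We may assume that $n\geq2$. The least element of $P_E$ can be covered only by its right neighbor and by the cell directly above it. If both cells exist, they are linked and hence comparable. So all words begin with the same two letters, and $\pi_1$ acts on $M$ as a scalar. It follows that all $\pi_i$ act as the same scalar. The labels of the source start with $1$ and are therefore strictly increasing or constant. Thus $\alpha$ is $(n)$ or $(1^n)$.
\end{proof}

We close by showing that the other statements cannot be strengthened in the obvious ways. First, for skew partition shapes the hypothesis of Theorem \ref{thm:main} is exactly what is needed.

\begin{prop}\label{prop:partition}
Let $\K=\C$, and let $\nu\subsetneq\lambda$ be partitions with the same number of parts. Then $\SCT(\lambda\skc\nu)$ is a single class, and $\End(\bS_{\lambda\skc\nu})=\C\id$ if and only if some entry occupies the same cell in all its tableaux.
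\end{prop}

\begin{proof}
The first column lies in $\nu$. By induction on the columns, (T3) says that entries decrease down each column. So there is one class $E$. The words of $P_E$ are the standard Young tableaux of shape $\lambda/\nu$, and $M(P_E)$ is the module $X_{\lambda/\nu}$ of \cite{KLO1}.

Kim, Lee and Oh \cite{KLO2} construct a module of the Hecke algebra over $\C[v^{1/2}]$, free over this ring, whose specialization at $v^{1/2}=0$ is $X_{\lambda/\nu}$ and whose generic fiber has Frobenius characteristic $s_{\lambda/\nu}$. Endomorphisms are the solutions of a linear system, so the dimension of their space cannot drop under specialization. Hence $\End(X_{\lambda/\nu})=\C\id$ implies that $s_{\lambda/\nu}$ is a single Schur function. By \cite[Lemma 4.4]{BK}, this happens only if $\lambda/\nu$ or its rotation by $180^\circ$ is a translate of a partition diagram. Then $P_E$ has a least or a greatest element, so that $n$ or $1$ has a fixed cell. The converse is Theorem \ref{thm:main}.
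\end{proof}

Second, rigidity is not a formal consequence of having only scalar endomorphisms, even among the modules $\sse$.

\begin{exa}
Let $E$ be the class of the tableau
\[
\begin{ytableau}3&2\\4&1\\ *(gray)&*(gray)&*(gray)&5\end{ytableau}
\]
of shape $(2,2,4)\skc(3)$. The poset $P_E$ consists of a chain with labels $1,1,2,2$ and an isolated element with label $4$. Written by their labels, its words are
\[
w^0=41122,\quad w^1=14122,\quad w^2=11422,\quad w^3=11242,\quad w^4=11224.
\]
Let $H'$ be the subalgebra generated by $\pi_2,\pi_3,\pi_4$. As an $H'$-module, $M=M(P_E)$ is the direct sum of $L=\K w^0$ and the span $V$ of the other four words. On $L$ we have $\pi_3=1$ and $\pi_2=\pi_4=0$. The module induced from $L$ has dimension $5$ and maps onto $M$, so it equals $M$. Hence
\[
\Ext_H^i(M,M)\cong\Ext^i_{H'}(L,L)\oplus\Ext^i_{H'}(L,V)\qquad(i\ge0).
\]
The vectors of $V$ fixed by $\pi_3$ are the $aw^1+bw^3$, and $\pi_2$ maps such a vector to $aw^2+bw^3$. So $\Hom_{H'}(L,V)=0$ and $\End(M)=\K\id$.

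Now adjoin to $V$ a vector $\xi$ with $\pi_3\xi=\xi$ and $\pi_2\xi=\pi_4\xi=w^4$. The relations of $H'$ hold, because $w^4$ is fixed by $\pi_2$ and $\pi_4$ and killed by $\pi_3$. This extension of $L$ by $V$ does not split, since $\pi_2(\xi-aw^1-bw^3)\ne0$ for all $a,b$. Therefore $\Ext^1(M,M)\ne0$.
\end{exa}

Finally, the spaces $\Hom(M_i,M_j)$ with $i>j$ in Corollary \ref{cor:directed} can have dimension greater than one.

\begin{exa}
Let $E$ and $F$ be the classes of
\[
T=\ytableaushort{1,987,{10}43,{12}{11}6,{14}{13}5,{16}{15}2}
\qquad\text{and}\qquad
T_1=\ytableaushort{42,9871,{10}53,{12}{11}6,{14}{13},{16}{15}}\,,
\]
with shapes $\alpha$ and $\gamma$. The poset $P_E$ is a chain on the cells with entries $16,\dots,2$, together with the cell of $1$, which covers the cell of $4$. By Lemma \ref{lem:filtration}, $\se$ is generated by $T$ subject to the relations
\begin{gather*}
\pi_iT=T\quad(i=3,7,8,11,13,15),\\
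\pi_iT=0\quad(i=2,4,5,6,9,10,12,14),\qquad\pi_3\pi_2\pi_1T=0.
\end{gather*}
The tableaux $T_2=s_1T_1$ and $T_3=s_2T_2$ belong to $F$. The generators $\pi_i$ with $i\geq3$ act on $T_1$, $T_2$ and $T_3$ by the same scalars as on $T$. Furthermore,
\[
\pi_1T_1=\pi_1T_2=T_1,\qquad\pi_2T_2=\pi_2T_3=T_2,\qquad\pi_2T_1=\pi_1T_3=0.
\]
So both $T_1$ and $T_3-T_2$ satisfy the relations of $T$, and $\dim\Hom(\se,\bS_{\gamma,F})\ge2$.
\end{exa}

\end{document}
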